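\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{ethm}{Theorem}[section]
\newtheorem{elemme}[ethm]{Lemma}
\newtheorem{ecor}[ethm]{Corollary}
\newtheorem{prop}[ethm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wnabla}{\widetilde{\nabla}}
\newcommand{\db}{\bar\partial}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\demo}{\noindent{\it Proof}: }
\newcommand{\findemo}{\hfill$\square$\medskip}

\title{The limiting tori for the extrinsic upper bound of the first Dirac eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine all immersed tori in the three-dimensional spaceforms for which the extrinsic upper bound of B\"ar and Ginoux for the smallest Dirac eigenvalue is attained. There is none in $\R^3$ or $\HH^3$, and in $\s^3$ they are exactly the embedded tori of constant mean curvature. In arbitrary genus, we estimate the number of eigenvalues below the bound in terms of the self-intersections of a constant mean curvature surface.
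\end{abstract}

\section{Introduction}

A closed hypersurface in a spaceform inherits the parallel or Killing spinors of the ambient manifold, and their Rayleigh quotients bound its Dirac spectrum from above.
For a closed oriented surface $M$ with mean curvature $H$, immersed in the simply-connected spaceform $\wM^3$ of curvature $\kappa\in\{0,1,-1\}$, the smallest eigenvalue $\lambda_1(D^2)$ of the squared Dirac operator satisfies
\begin{equation}\label{eq:bound}
\lambda_1(D^2)\leq\left\{\begin{array}{ll}
\displaystyle\kappa+\frac{1}{\mathrm{Area}(M)}\int_MH^2\,v_g&\textrm{ if }\kappa=0\textrm{ or }1\\[3mm]
\displaystyle\kappa+\max_MH^2&\textrm{ if }\kappa=-1.
\end{array}\right.
\end{equation}
The first line is due to C. B\"ar \cite{Bar98} and the second to N. Ginoux \cite{Gin03a}.
We call an immersion \emph{limiting} if (\ref{eq:bound}) is an equality.\\

\noindent Geodesic spheres are limiting, and so are the products of two circles in $\s^3$ \cite{Gin03b}, see also \cite[Ch. 5]{Gin09}.
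A limiting immersion has constant mean curvature.
By the theorems of H. Hopf \cite{Hopf} and A.D. Alexandrov \cite{Alex}, it is therefore a geodesic sphere if $M$ has genus $0$, or if it is an embedding into $\R^3$ or $\HH^3$.
These arguments say nothing about the Wente tori \cite{Wente} or the many other tori of constant mean curvature in the three spaceforms \cite{Bob}.
On each of them the right-hand side of (\ref{eq:bound}) is an eigenvalue of $D^2$, and the problem is to decide whether it is the smallest one.
To our knowledge, no classification of the limiting tori was available in any of the three cases.\\

\noindent In this paper, we show that an immersed torus is limiting if and only if it is an embedded torus of constant mean curvature in $\s^3$ (Theorem \ref{t:main}).
In Section \ref{s:test}, we take an ambient twistor spinor vanishing at a multiple point of the immersion and multiply it by meromorphic functions.
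If the mean curvature is constant and $\ell$ sheets of a surface of genus $\gamma\geq1$ pass through one point, this produces $\ell-\gamma$ eigenvalues strictly below the bound (Theorem \ref{t:count}).
In particular a limiting torus is embedded.
The converse relies on the theorem of B. Andrews and H. Li \cite{AL} that embedded tori of constant mean curvature in $\s^3$ are rotational.
In Section \ref{s:convex}, we compute the first eigenvalue of a Dirac operator attached to any closed convex curve in the hyperbolic plane (Theorem \ref{t:convex}), and in Section \ref{s:tori} we apply this to the profile curve.
We obtain limiting tori which are not flat, as well as a characterization of the Clifford torus (Corollary \ref{c:Clifford}) analogous to that of S. Montiel and A. Ros for the Laplace operator \cite{MR}.
In genus $\gamma\geq2$ we do not obtain a classification, only the necessary condition of Corollary \ref{c:sheets}.\\

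\noindent Two ideas are borrowed from earlier work.
Building test functions out of meromorphic functions goes back to P. Yang and S.-T. Yau \cite{YY}.
Sections vanishing at all preimages of a multiple point are used in the proof of the Li-Yau inequality by the quaternionic Pl\"ucker formula \cite{FLPP}.

\section{Small eigenvalues produced by self-intersections}\label{s:test}

\noindent In this section, we recall the proof of (\ref{eq:bound}) and construct further test spinors with the same Rayleigh quotient.\\

\noindent Let $x:M\rightarrow\wM$ be an immersion of a closed connected oriented surface of genus $\gamma$, endowed with the induced metric $g$, complex structure $J$ and spin structure.
Let $\nu$ be the unit normal, $B=-\wnabla\nu$ the shape operator and $H=\frac12\mathrm{tr}(B)$.
The trace-free part $B^\circ=B-H\,\mathrm{Id}$ has eigenvalues $\pm\delta$ with $\delta\geq0$, and the Gauss curvature is $K=\kappa+H^2-\delta^2$.
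The restriction of $\Sigma\wM$ to $M$ is identified with $\Sigma M$.
Writing ``$\bullet$'' and ``$\cdot$'' for the Clifford multiplications of $\wM$ and $M$, one has (see e.g. \cite{Bar98})
\begin{equation}\label{eq:Gauss}
X\cdot\varphi=X\bullet\nu\bullet\varphi,\qquad
\wnabla_X\varphi=\nabla_X\varphi+\frac12B(X)\cdot\varphi,\qquad
D(\nu\bullet\varphi)=-\nu\bullet D\varphi
\end{equation}
for all $X\in TM$.
Throughout, $(e_1,e_2)$ is a local positive orthonormal frame.\\

\noindent The twistor operator $P_X\varphi:=\nabla_X\varphi+\frac12X\cdot D\varphi$ is the orthogonal projection of $\nabla\varphi$ onto the spinor-valued $1$-forms $\beta$ with $\sum_je_j\cdot\beta(e_j)=0$.
The orthogonal complement consists of the forms $X\mapsto X\cdot\chi$, and $|\nabla\varphi|^2=|P\varphi|^2+\frac12|D\varphi|^2$.
The Schr\"odinger-Lichnerowicz formula thus reads $D^2=2P^*P+K$, that is,
\begin{equation}\label{eq:Weitz}
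D^2-\kappa-H^2=2P^*P-\delta^2.
\end{equation}
We denote the corresponding quadratic form on $H^1(\Sigma M)$ by
\begin{equation}\label{eq:Q}
Q(\varphi):=\int_M\big(|D\varphi|^2-(\kappa+H^2)|\varphi|^2\big)v_g=\int_M\big(2|P\varphi|^2-\delta^2|\varphi|^2\big)v_g.
\end{equation}

\noindent On $\wM$ we consider the pairs of spinor fields $(\Psi,\Theta)$ satisfying
\begin{equation}\label{eq:twistor}
\wnabla_X\Psi=X\bullet\Theta,\qquad\wnabla_X\Theta=\frac{\kappa}{4}X\bullet\Psi\qquad\textrm{for all }X\in T\wM.
\end{equation}
For $\kappa=0$ they are given by a constant $\Theta$ and $\Psi(y)=\Psi_0+y\bullet\Theta$.
For $\kappa=\pm1$ they are given by $\Psi=\Psi_++\Psi_-$ and $\Theta=\frac{\sqrt\kappa}{2}(\Psi_+-\Psi_-)$, where $\Psi_\pm$ is a Killing spinor with constant $\pm\frac{\sqrt\kappa}{2}$.
In each case the value of $(\Psi,\Theta)$ at one point can be prescribed arbitrarily and determines the solution.
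In particular, for a non-zero solution, $\Theta\neq0$ wherever $\Psi=0$, so that the zeros of $\Psi$ are isolated.

\begin{elemme}\label{l:restr}
Let $(\Psi,\Theta)$ solve {\rm(\ref{eq:twistor})}. Then, along $M$,
\begin{align}
P_X\Psi&=-\frac12B^\circ(X)\cdot\Psi,\label{eq:PPsi}\\
D^2\Psi&=(\kappa+H^2)\Psi+\grad(H)\cdot\Psi.\label{eq:D2Psi}
\end{align}
In particular $2|P\Psi|^2=\delta^2|\Psi|^2$ and $Q(\Psi)=0$.
\end{elemme}

\demo By (\ref{eq:Gauss}) and (\ref{eq:twistor}),
\begin{equation}\label{eq:nablaPsi}
\nabla_X\Psi=X\cdot\chi-\frac12B^\circ(X)\cdot\Psi\qquad\textrm{with}\qquad\chi:=-\nu\bullet\Theta-\frac H2\Psi.
\end{equation}
Since $B^\circ$ is symmetric and trace-free, $\sum_je_j\cdot B^\circ(e_j)=0$.
This gives (\ref{eq:PPsi}) as well as $D\Psi=H\Psi+2\nu\bullet\Theta$.
The pair $(\Theta,\frac\kappa4\Psi)$ also solves (\ref{eq:twistor}), hence $D\Theta=H\Theta+\frac\kappa2\nu\bullet\Psi$ and $D(\nu\bullet\Theta)=-H\nu\bullet\Theta+\frac\kappa2\Psi$.
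Applying $D$ to the expression of $D\Psi$ yields (\ref{eq:D2Psi}).
\findemo

\noindent This contains the estimate of \cite{Bar98,Gin03a} together with a description of its equality case.

\begin{prop}\label{p:limiting}
Inequality {\rm(\ref{eq:bound})} holds. The immersion is limiting if and only if $H$ is constant and $Q\geq0$.
\end{prop}

\demo Let $\Psi$ be a non-zero parallel or Killing spinor on $\wM$.
It has no zero, and it has constant length if $\kappa\geq0$.
Since $Q(\Psi)=0$, its Rayleigh quotient for $D^2$ is $\kappa+\int_MH^2|\Psi|^2v_g/\int_M|\Psi|^2v_g$, which gives (\ref{eq:bound}).
In case of equality, $D^2\Psi=\lambda_1(D^2)\Psi$.
Taking the real part of the Hermitian product of (\ref{eq:D2Psi}) with $\Psi$, we find $\kappa+H^2=\lambda_1(D^2)$ at every point.
Hence $H$ is constant and $Q\geq0$.
The converse is clear.
\findemo

\noindent Next we let complex-valued functions act on spinors through the volume element $\omega=e_1\cdot e_2$.
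It is parallel and skew-Hermitian, and it satisfies $\omega^2=-1$ and $\omega\cdot X=-X\cdot\omega=JX$.
For $f=a+ib$ with real $a,b$, we set
\[f*\varphi:=a\varphi+b\,\omega\cdot\varphi,\]
so that $|f*\varphi|=|f|\,|\varphi|$ and $f*(X\cdot\varphi)=X\cdot(\bar f*\varphi)$.
One has $X\cdot V=-g(X,V)+g(JX,V)\omega$ for all tangent vectors $X,V$.
If $f$ is holomorphic, then $\grad(b)=J\grad(a)$ and therefore
\begin{equation}\label{eq:CR}
X(a)+X(b)\,\omega=-X\cdot\grad(a).
\end{equation}

\begin{elemme}\label{l:mero}
Let $(\Psi,\Theta)$ solve {\rm(\ref{eq:twistor})}. Let $f=a+ib$ be a meromorphic function on $M$ whose poles are simple and are zeros of $\Psi$.
Then $f*\Psi$ is Lipschitz and $Q(f*\Psi)=0$.
If moreover $H$ is constant, then away from the poles
\begin{equation}\label{eq:defect}
(D^2-\kappa-H^2)(f*\Psi)=2B^\circ(\grad(a))\cdot\Psi.
\end{equation}
\end{elemme}

\demo Let $p$ be a pole and $z=u+iv$ a holomorphic coordinate centered at $p$.
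With $\chi$ as in (\ref{eq:nablaPsi}), put $\varphi_0:=\partial_u\cdot\chi$, so that $z*\varphi_0=(u\partial_u+v\partial_v)\cdot\chi$.
Since $\Psi(p)=0$, we have $\nabla_X\Psi=X\cdot\chi$ at $p$.
Thus $R:=\Psi-z*\varphi_0$ satisfies $R=O(|z|^2)$ and $\nabla R=O(|z|)$.
It follows that $f*\Psi=(fz)*\varphi_0+f*R$ is Lipschitz near $p$.

Away from the poles, (\ref{eq:nablaPsi}) and (\ref{eq:CR}) give
\[\nabla_X(f*\Psi)=X\cdot\big(\bar f*\chi-\grad(a)\cdot\Psi\big)-\frac12B^\circ(X)\cdot(\bar f*\Psi).\]
Hence $P_X(f*\Psi)=-\frac12B^\circ(X)\cdot(\bar f*\Psi)=f*P_X\Psi$.
Therefore $2|P(f*\Psi)|^2=\delta^2|f*\Psi|^2$ almost everywhere, and $Q(f*\Psi)=0$ by (\ref{eq:Q}).

On the forms $\beta$ with $\sum_je_j\cdot\beta(e_j)=0$ one has $P^*\beta=-\sum_j(\nabla_{e_j}\beta)(e_j)$.
Using (\ref{eq:CR}) once more, we compute
\begin{align*}
P^*P(f*\Psi)&=f*P^*P\Psi+\sum_{j=1}^2e_j\cdot\grad(a)\cdot P_{e_j}\Psi\\
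&=f*P^*P\Psi-2P_{\grad(a)}\Psi\\
&=f*P^*P\Psi+B^\circ(\grad(a))\cdot\Psi.
\end{align*}
If $H$ is constant, then $2P^*P\Psi=\delta^2\Psi$ by (\ref{eq:Weitz}) and (\ref{eq:D2Psi}), and (\ref{eq:defect}) follows.
\findemo

\begin{ethm}\label{t:count}
Let $x:M\rightarrow\wM$ be an immersion with constant mean curvature $H$ of a closed oriented surface of genus $\gamma\geq1$.
Assume that some point $y\in\wM$ has $\ell$ preimages.
Then $D^2$ has at least $\ell-\gamma$ eigenvalues strictly smaller than $\kappa+H^2$, counted with complex multiplicities.
\end{ethm}

\demo Choose a solution of (\ref{eq:twistor}) with $\Psi(y)=0$ and $\Theta(y)\neq0$.
By the Riemann-Roch theorem, the meromorphic functions having at most simple poles at the points of $x^{-1}(y)$, and no other pole, form a space of dimension at least $\ell+1-\gamma$.
Let $F$ be a complement of the constants in that space.
Let $E$ be the sum of the eigenspaces of $D^2$ for the eigenvalues smaller than $\kappa+H^2$, and $\pi_E$ the orthogonal projection onto $E$.
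It suffices to show that the $\R$-linear map $F\rightarrow E$, $f\mapsto\pi_E(f*\Psi)$, is injective.

Assume that $f*\Psi$ is orthogonal to $E$.
Since $Q(f*\Psi)=0$, it lies in the kernel of $D^2-\kappa-H^2$.
By (\ref{eq:defect}), $B^\circ(\grad(a))\cdot\Psi=0$ away from the poles.
The surface is not totally umbilical because $\gamma\geq1$, so $B^\circ$ is invertible on some non-empty open set.
As $\Psi$ has finitely many zeros on $M$, the real part $a$ of $f$ is constant on an open set.
Hence $f$ is constant, and $f=0$ by the choice of $F$.
\findemo

\noindent Together with Proposition \ref{p:limiting}, this gives the following

\begin{ecor}\label{c:sheets}
If an immersion of a closed surface of genus $\gamma\geq1$ is limiting, then every point of $\wM$ has at most $\gamma$ preimages.
In particular, every limiting torus is embedded.
\end{ecor}

\section{The Dirac operator of a convex hyperbolic curve}\label{s:convex}

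\noindent In this section, we establish the lower bound needed for the converse.
We show that a certain eigenvalue remains the smallest one along a deformation, because it already has the largest multiplicity that a smallest eigenvalue can have.

\subsection{The multiplicity of the first eigenvalue on a torus}

\noindent For $L>0$, let $T:=\C/(L\Z+2\pi i\Z)$ with coordinate $z=s+i\theta$, and write $\partial=\frac12(\partial_s-i\partial_\theta)$ and $\db=\frac12(\partial_s+i\partial_\theta)$.
Let $\mathcal H$ be the space of the functions $\xi\in H^1_{\rm loc}(\C)$ with $\xi(z+L)=\xi(z+2\pi i)=-\xi(z)$.
Given a smooth positive function $U$ on $T$, we set
\[q_U(\xi):=\int_T\Big(\frac4U|\db\xi|^2-U|\xi|^2\Big)ds\,d\theta\qquad\textrm{for }\xi\in\mathcal H.\]
We denote by $\sigma_1(U)\leq\sigma_2(U)\leq\ldots$ the eigenvalues, with complex multiplicities, of the elliptic problem
\begin{equation}\label{eq:EL}
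-4\,\partial\big(U^{-1}\db\xi\big)=\sigma\,U\xi,\qquad\xi\in\mathcal H.
\end{equation}
These are the eigenvalues of the squared Dirac operator of the metric $U^2|dz|^2$ on positive half-spinors.
Note that $q_U\geq0$ if and only if $\sigma_1(U)\geq1$.

\begin{elemme}\label{l:mult}
If $\sigma_1(U)=1$, then $\sigma_5(U)>1$.
\end{elemme}

\demo For a solution $\xi$ of (\ref{eq:EL}) with $\sigma=1$, define $\eta\in\mathcal H$ by the first of the equations
\begin{equation}\label{eq:system}
2\db\xi=U\bar\eta,\qquad2\db\eta=-U\bar\xi.
\end{equation}
The second one is then equivalent to (\ref{eq:EL}).
Fix two distinct points $p,p'\in T$ and a meromorphic function $f$ on $T$ with simple poles exactly at $p$ and $p'$.
If the eigenspace had dimension at least $5$, it would contain some $\xi\neq0$ such that $\xi$ and $\db\xi$ vanish at both points.
By (\ref{eq:system}), so do $\eta$ and $\db\eta$.
Near $p$, each of $\xi$ and $\eta$ is therefore a multiple of $z-p$ plus a smooth function vanishing to second order, and similarly near $p'$.
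Hence $f\xi$ and $f\eta$ are locally Lipschitz and belong to $\mathcal H$.
Again by (\ref{eq:system}),
\[q_U(f\xi)=\int_TU|f|^2\big(|\eta|^2-|\xi|^2\big)ds\,d\theta=-q_U(f\eta).\]
Since $q_U\geq0$, both sides vanish, so that $f\xi$ solves (\ref{eq:EL}) with $\sigma=1$.
But away from the poles
\[-4\,\partial\big(U^{-1}\db(f\xi)\big)=-2\,\partial(f\bar\eta)=Uf\xi-2f'\bar\eta.\]
Thus $f'\bar\eta=0$.
This forces $\eta=0$ and then $\xi=0$, a contradiction.
\findemo

\subsection{Deformation to a circle}

\noindent Let $\Gamma$ be a smooth simple closed curve of length $L$ in the hyperbolic plane $\HH^2$, parametrized by arc length $s$, with geodesic curvature $k>0$.
We consider $U_\Gamma(s,\theta):=\frac12k(s)$ as a function on $T$.

\begin{ethm}\label{t:convex}
For every such curve, $\sigma_1(U_\Gamma)=1$.
\end{ethm}

\demo We work in the Klein model, where a curve has non-vanishing hyperbolic curvature if and only if it has non-vanishing Euclidean curvature.
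Thus $\Gamma$ bounds a convex set, which we may assume to contain the origin in its interior, and its support function $h$ is smooth with $h+h''>0$.
For small $\varepsilon>0$, the support functions $(1-t)\varepsilon+th$ define a smooth family $(\Gamma_t)_{0\leq t\leq1}$ of simple closed curves of positive curvature in $\HH^2$, where $\Gamma_0$ is a circle and $\Gamma_1=\Gamma$.
By the min-max principle, each $\sigma_j(t):=\sigma_j(U_{\Gamma_t})$ is continuous in $t$.

Let $\rho$ be the hyperbolic radius of $\Gamma_0$, so that $L=2\pi\sinh\rho$ and $k=\coth\rho$.
The eigenvalues of (\ref{eq:EL}) at $t=0$ are
\[4\tanh^2\rho\,\Big(\frac{m^2}{\sinh^2\rho}+n^2\Big),\qquad m,n\in\frac12+\Z,\]
hence $\sigma_1(0)=1$.

Next we show that $1$ is an eigenvalue of multiplicity at least $4$ for every $t$.
Identify the unit tangent bundle of $\HH^2$ with $\mathrm{PSL}_2(\R)$ and lift the unit tangent field of $\Gamma_t$ to a path $\Phi:\R\rightarrow\mathrm{SL}_2(\R)$.
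With $U=U_{\Gamma_t}$, the Frenet equation reads
\[\Phi'=\Phi\left(\begin{array}{cc}\frac12&U\\-U&-\frac12\end{array}\right).\]
As the curve is closed, $\Phi(s+L)=\pm\Phi(s)$, and the sign does not depend on $t$.
For $t=0$ the matrix above is constant with eigenvalues $\pm\frac{i}{2\sinh\rho}=\pm\frac{i\pi}{L}$, so the sign is negative.
Consequently every solution $(u,v)$ of
\[u'-\frac u2=-Uv,\qquad v'+\frac v2=Uu,\]
being a linear combination of the rows of $\Phi$, changes sign under $s\mapsto s+L$.
The functions $u(s)e^{i\theta/2}$ and $v(s)e^{-i\theta/2}$ then belong to $\mathcal H$ and solve (\ref{eq:EL}) with $\sigma=1$.
Since $U>0$, neither $u$ nor $v$ vanishes identically unless both do.
These functions therefore span a space of complex dimension $4$.

The set $I:=\{t\in[0,1]\,|\,\sigma_1(t)=1\}$ is closed and contains $0$.
If $t_0\in I$, then $\sigma_5(t_0)>1$ by Lemma \ref{l:mult}, and so $\sigma_5(t)>1$ for $t$ near $t_0$.
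For those $t$, the eigenvalue $1$ must occupy the first four places.
Hence $I$ is open, and $1\in I$.
\findemo

\section{The limiting tori}\label{s:tori}

\noindent In this section, we put the preceding results together.
We need three known facts on surfaces of constant mean curvature.
\begin{itemize}
\item Their Hopf differential is holomorphic \cite{Hopf}. In particular, a torus of constant mean curvature in a spaceform has no umbilical point.
\item A closed connected embedded surface of constant mean curvature in $\R^3$ or $\HH^3$ is a geodesic sphere \cite{Alex}.
\item An embedded torus of constant mean curvature in $\s^3$ is invariant under the group of the rotations fixing some great circle pointwise \cite[Thm. 1]{AL}. If it is minimal, it is the Clifford torus \cite{Bre}.
\end{itemize}

\begin{ethm}\label{t:main}
Let $x:M\rightarrow\wM^3$ be an immersion of a two-dimensional torus, endowed with the induced metric and spin structure.
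Then {\rm(\ref{eq:bound})} is an equality if and only if $\wM=\s^3$ and $x$ is an embedding with constant mean curvature.
\end{ethm}

\demo If $x$ is limiting, then it has constant mean curvature by Proposition \ref{p:limiting} and it is an embedding by Corollary \ref{c:sheets}.
Alexandrov's theorem excludes $\R^3$ and $\HH^3$.

Conversely, let $M\subset\s^3$ be an embedded torus of constant mean curvature.
By Proposition \ref{p:limiting} we have to show that $Q\geq0$.
Let $C$ be the axis of a group of rotations preserving $M$.
A point of $M\cap C$ would be umbilical, so $M$ does not meet $C$.
On $\s^3\setminus C\cong\HH^2\times\R/2\pi\Z$ the round metric is $r^2(g_{\HH^2}+d\theta^2)$, where $r$ is the sine of the distance to $C$.
There $M=\Gamma\times\R/2\pi\Z$ for a simple closed curve $\Gamma\subset\HH^2$.
If $s$ denotes its arc length and $L$ its length, then $M$ is the torus $T$ of Section \ref{s:convex} with the metric
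\[g=r^2g_0,\qquad g_0:=ds^2+d\theta^2.\]

For the product metric $g_{\HH^2}+d\theta^2$, the principal curvatures of $M$ are $0$ and the geodesic curvature $k$ of $\Gamma$, up to sign.
By the conformal covariance of $B^\circ$, we get $\delta=\frac{|k|}{2r}$.
Thus $k$ has no zero, and we orient $\Gamma$ so that $k>0$.
The coordinate lines are curvature lines, so the Hopf differential is a constant multiple of $\delta r^2dz^2$.
Being real and holomorphic, $\delta r^2$ is equal to a constant $c>0$.
With $U:=U_\Gamma$, we have obtained
\begin{equation}\label{eq:U}
\delta=\frac Ur,\qquad r=\frac cU.
\end{equation}

Next we identify the spin structure.
Consider the orthonormal frame of $T\s^3$ obtained by normalizing $(\partial_s,\partial_\theta,\nu)$.
The curve $\Gamma\times\{\theta\}$ bounds a disc in $\HH^2\times\{\theta\}$, and along this curve the frame makes one full turn about the normal $\partial_\theta$ of the disc.
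Along a circle $s=\mathrm{const}$, the frame describes an orbit of the rotation group.
This loop is homotopic to the orbit of a frame based on $C$, which is again one full turn.
Neither loop lifts to a closed loop in the spin structure of $\s^3$.
In this frame, spinors on $(M,g_0)$ are therefore pairs $\varphi_0=(\xi,\zeta)$ of functions in $\mathcal H$.
The half-spinor bundles can be ordered so that $|D_0\varphi_0|^2=4|\db\xi|^2+4|\partial\zeta|^2$, and then
\[2|P_0\varphi_0|^2=2|\nabla\varphi_0|^2-|D_0\varphi_0|^2=4|\partial\xi|^2+4|\db\zeta|^2,\]
where $D_0$ and $P_0$ are the Dirac and twistor operators of $g_0$.

Under the usual identification of the spinor bundles of $g_0$ and $g$, write $\varphi=r^{1/2}\varphi_0$.
The conformal covariance of the twistor operator \cite[Ch. 1]{BFGK} gives $|P\varphi|_g^2=r^{-1}|P_0\varphi_0|_{g_0}^2$.
Since $v_g=r^2ds\,d\theta$, we deduce from (\ref{eq:Q}) and (\ref{eq:U}) that
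\begin{align*}
Q(\varphi)&=\int_Tr\big(2|P_0\varphi_0|^2-U^2|\varphi_0|^2\big)ds\,d\theta\\
&=c\,\big(q_U(\bar\xi)+q_U(\zeta)\big).
\end{align*}
This is nonnegative by Theorem \ref{t:convex}.
\findemo

\noindent By \cite[Thm. 1]{AL}, there is a non-flat embedded torus of constant mean curvature $H$ in $\s^3$ whenever $\cot\frac\pi m<|H|<\frac{m^2-2}{2\sqrt{m^2-1}}$ for some integer $m\geq2$.
All of them are limiting.
For $H=0$, Theorem \ref{t:main} and \cite{Bre} yield the

\begin{ecor}\label{c:Clifford}
A minimal immersion of a torus into $\s^3$ satisfies $\lambda_1(D^2)=1$ if and only if it is an embedding onto a Clifford torus.
All the other ones satisfy $\lambda_1(D^2)<1$.
\end{ecor}

\noindent In $\R^3$, Theorem \ref{t:main} states that
\begin{equation}\label{eq:strict}
\lambda_1(D^2)\,\mathrm{Area}(M)<\int_MH^2\,v_g
\end{equation}
for every immersed torus, in particular for the Wente tori.
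We conclude by testing how much room is left in this inequality.

\begin{prop}
The right-hand side of {\rm(\ref{eq:strict})} cannot be multiplied by any constant smaller than $1$, even for embedded tori.
\end{prop}

\demo Let $M$ be the tube of radius $1$ around a round circle of radius $R>1$.
Its metric is $dt^2+w^2d\theta^2$ with $w=R+\cos t$, and the mean value of $H^2$ is $\frac{R}{4\sqrt{R^2-1}}$.
As above, spinors change sign under $t\mapsto t+2\pi$.
After conjugation by $\sqrt w$, the Dirac operator becomes $e_1\cdot\partial_t+e_2\cdot w^{-1}\partial_\theta$ on $L^2(dt\,d\theta)$, and its square is
\[-\partial_t^2-w^{-2}\partial_\theta^2-\frac{w'}{w}\,\omega\cdot w^{-1}\partial_\theta.\]
Now $-\partial_t^2\geq\frac14$ and $|w'/w|\leq\frac1{R-1}$.
Completing the square in $w^{-1}\partial_\theta$ gives $\lambda_1(D^2)\geq\frac14-\frac{1}{4(R-1)^2}$.
Hence the quotient of the two sides of (\ref{eq:strict}) tends to $1$ as $R\rightarrow\infty$.
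\findemo

\end{document}
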